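# Closing of the high-power coupling window in a two-channel waveguide with cubic-quintic nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transfer of a light beam between two channels in a medium with cubic self-focusing and quintic self-defocusing. Simulations and a two-mode model have indicated that complete transfer, lost at moderate power, returns in a window of higher powers. We derive the switching diagram from the full wave equation, with error estimates, in the limit of narrow and deep channels. This proves the existence of the four transmission regimes, and it reveals an effect which the two-mode model misses: the high-power window closes at a finite separation between the channels. The critical coupling constant $\kappa_c$ is found explicitly, and is positive for every symmetric single-well profile. For $\kappa<\kappa_c$, the largest share of the power that can be transferred outside the low-power regime is $\frac12\big[1-\sqrt{1-(\kappa/\kappa_c)^{2/3}}\big]$. For widely separated channels of fixed width and depth, where the nonlinearity is not a perturbation, we prove that the resonant transfer also obeys a two-thirds law, and find its exact coefficient.

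## I. Introduction and the model

A pair of parallel nonlinear waveguides acts as a switch controlled by the power of the signal [1]. In a Kerr medium, a weak beam passes to the neighboring channel, while a strong one stays where it was launched. Competing nonlinearities allow further switchings. Their standard model is the cubic-quintic (CQ) nonlinear Schrödinger equation,

$$
i\Psi_z+\Psi_{xx}=U(x)\Psi-2|\Psi|^2\Psi+|\Psi|^4\Psi . \tag{1}
$$

For bounded $U$, it is globally well posed in $H^1(\mathbb R)$ and conserves the energy and the power $P=\int|\Psi|^2dx$ [2]. Its solitons in a single channel were studied in Refs. [3,4].

Driben, Malomed and Chu [5] simulated Eq. (1) with two rectangular channels. With increasing power they found four regimes: complete transfer, trapping, complete transfer again, and trapping again. They explained this sequence qualitatively by a variational approximation with a fixed beam shape in each channel. In that approximation the third regime, which we call the *high-power window*, exists however weak the coupling is. Stationary states of the same system were computed in Ref. [6]. Related effects of competing nonlinearities were found in nonlocal media [7] and quantum liquids [8].

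Two-mode dynamics has been justified rigorously for a single power nonlinearity [9–12], over exponentially long times in Ref. [10]. For the CQ equation, the closest result is that of Curran, Marangell, Marzuola, Muda and Susanto [13]. They prove that small periodic orbits of the two-mode system near the first, low-power bifurcation are shadowed by true solutions. The higher powers lie outside their theorem and are treated by the reduced model and numerically.

The window poses a particular difficulty. There, the leading cubic and quintic contributions to the detuning cancel, although each may greatly exceed the coupling. The small nonlinear deformation of the beam can then decide the outcome. Power-dependent shapes were included in formal tight-binding models in Ref. [14]. The principle that complete transfer requires the detuning energy to remain bounded by the coupling energy is due to Aubry, Kopidakis, Morgante and Tsironis [15]. Our objective is to determine this detuning for Eq. (1), to show that it cannot be tuned away, and to prove the resulting switching laws for the full equation.

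We take

$$
U(x)=D^{-2}\left[V(x/D-\ell/2)+V(x/D+\ell/2)\right], \tag{2}
$$

where $V\neq0$ is bounded, even, compactly supported, and nondecreasing on the positive half-line. Rectangular channels of width $D$ and depth $U_0$, separated by a buffer of thickness $L$, correspond to $V=-U_0D^2$ on $(-1/2,1/2)$ and $\ell=1+L/D$.

Section II presents the results, and Section III contains their proofs.

## II. Transmission regimes and switching diagrams

Let $\varphi>0$ be the $L^2$-normalized ground state of $h=-\partial_x^2+V$, with eigenvalue $-\gamma^2$. Outside the channel, $\varphi=c_\varphi e^{-\gamma|x|}$. On single-channel functions, the subscripts $j=1,2$ denote translation to $\ell/2$ and $-\ell/2$, respectively. We write $\|\cdot\|$ for the $H^1$ norm, and $\langle u,v\rangle=\int\bar uv\,dx$.

The two lowest eigenvalues of $H=-\partial_x^2+V_1+V_2$ are $\lambda\mp\omega$, where

$$
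\omega=2\gamma c_\varphi^2e^{-\gamma\ell}\,[1+o(1)],\qquad \ell\to\infty . \tag{3}
$$

The coupling constant is $\kappa=\omega/D^2$, and the linear coupling length is $z_c=\pi/(2\kappa)$. For a device which is $T$ coupling lengths long, we measure the transfer by

$$
\varepsilon=\sup_{0\le z\le Tz_c}\frac{P_2(z)}{P},\qquad P_2=\int_{-\infty}^0|\Psi|^2dx .
$$

### A. Narrow and deep channels

For $m,n\in\{3,5\}$, define the deformations $\chi_m$ of the mode and the associated constants by

$$
\alpha_m=\int\varphi^{m+1}dx,\quad (h+\gamma^2)\chi_m=\varphi^m-\alpha_m\varphi,\quad \langle\varphi,\chi_m\rangle=0,\quad G_{mn}=\langle\varphi^m,\chi_n\rangle . \tag{4}
$$

With the scaled power $p=P/D$, the diagram depends on two numbers,

$$
\begin{aligned}
A&=\frac{p(2\alpha_3-\alpha_5p)+D^2p^2(12G_{33}-16pG_{35}+5p^2G_{55})}{4\kappa},\\
B&=\frac{D^2p^3(5pG_{55}-8G_{35})}{16\kappa}.
\end{aligned} \tag{5}
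$$

Fix $V$ and a constant $C$. Let $D\to0$, $\ell\to\infty$ and $T\to\infty$, with

$$
D^2/C\le\kappa\le C,\qquad 0<p\le C,\qquad T\le D^{-2/3}. \tag{6}
$$

The input is matched to the mode of the first channel:

$$
\Psi(0,x)=\sqrt p\,u_0(x/D),\qquad \langle u_0,u_0\rangle=1,\qquad \|u_0-\varphi_1\|\le C\sqrt\omega . \tag{7}
$$

**Theorem 1.** *Assume (6) and (7), and let $A\to A_0\in[-\infty,\infty]$ and $B\to B_0$. Put*

$$
g(r)=A_0r-B_0r^3,
$$

*and let $r_0$ be the smallest positive root of $|g|=1$. Set $r_0=\infty$ if there is none, and $r_0=0$ if $A_0$ is infinite. If $0<r_0<1$, assume $g'(r_0)\ne0$. Then the solution of Eq. (1) satisfies*

$$
\varepsilon\to\begin{cases}1,&r_0>1,\\[2pt] \frac12\left(1-\sqrt{1-r_0^2}\right),&r_0<1.\end{cases} \tag{8}
$$

*Suppose in addition that $r_0<1$, that either $g(r_0)=+1$ or $A_0=+\infty$, and that*

$$
\|u_0-\varphi_1-D^2(2p\chi_{3,1}-p^2\chi_{5,1})\|=o(\sqrt\omega). \tag{9}
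$$

*Then (8) also holds for an infinitely long device, $T=\infty$.*

If $\kappa$ is fixed and smaller than $\alpha_3^2/(4\alpha_5)$, then $B_0=0$ and $r_0=1/|A_0|$. Theorem 1 then establishes the four regimes of Ref. [5], with switchings at

$$
p_{1,2}=\frac{\alpha_3\mp\sqrt{\alpha_3^2-4\alpha_5\kappa}}{\alpha_5},\qquad p_3=\frac{\alpha_3+\sqrt{\alpha_3^2+4\alpha_5\kappa}}{\alpha_5}.
$$

Here the input $u_0=\varphi_1$ satisfies (9), so its trapping in the second regime is permanent.

At weaker coupling the window lies near $p_*=2\alpha_3/\alpha_5$, and $B$ can no longer be neglected. Define

$$
\kappa_c=\frac{\Gamma D^2}{64},\qquad \Gamma=p_*^3(5p_*G_{55}-8G_{35}). \tag{10}
$$

**Theorem 2.** *For every admissible $V$, one has $\Gamma\ge p_*^4G_{55}>0$. Let $I\subset(0,\infty)$ be a compact interval with $p_*$ in its interior. Assume (6) and (7) for $p\in I$, and let $\kappa/\kappa_c\to\nu\in(0,\infty)$. Then*

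$$
\sup_{p\in I}\varepsilon\to\begin{cases}1,&\nu>1,\\[2pt] \frac12\left(1-\sqrt{1-\nu^{2/3}}\right),&\nu<1.\end{cases} \tag{11}
$$

By Eq. (3), the window therefore closes at the separation

$$
\ell_c=\frac1\gamma\ln\frac{128\gamma c_\varphi^2}{\Gamma D^4}+o(1),
$$

where the best transfer drops from $1$ to $1/2$. For orientation, the box mode $\varphi=\sqrt2\cos\pi x$ used in Ref. [5] gives $p_*=6/5$, $G_{35}=5/(64\pi^2)$, $G_{55}=19/(96\pi^2)$ and $\Gamma=243/(250\pi^2)$.

Theorem 1 also shows how the window closes. Near $p_*$ we have $B_0=4/\nu$, and the condition $r_0>1$ becomes

$$
B_0-1<A_0<\begin{cases}B_0+1,&0\le B_0\le1/2,\\ 3(B_0/4)^{1/3},&B_0\ge1/2.\end{cases} \tag{12}
$$

Thus the window is narrower than the two-mode prediction once $\kappa<8\kappa_c$. At the same time, the switching into it gains contrast. At its low-power edge, $\varepsilon$ jumps to $1$ from $\frac12\big[1-\sqrt{1-(2B_0)^{-2/3}}\big]$. This value tends to $(2-\sqrt3)/4\approx0.067$ as $\nu\downarrow1$, whereas the two-mode model always gives $1/2$.

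### B. Channels of fixed width and depth

Now set $D=1$ in Eq. (2), so that $V$ is the actual channel profile, of any width. Only the coupling will be small. A soliton in the input channel is resonant with the empty channel if its propagation constant equals $\gamma^2$. Its shape then solves

$$
(h+\gamma^2)Q-2Q^3+Q^5=0 . \tag{13}
$$

**Lemma.** *Equation (13) has a positive even solution $Q\in H^1$, nonincreasing in $|x|$, if and only if $\gamma^2>3/4$. For any such solution, the operator $\mathcal L_+=h+\gamma^2-6Q^2+5Q^4$ is positive definite, and*

$$
\Lambda\equiv2\alpha_3-\frac1{2M}>0,\qquad\text{where } M=\langle Q,\mathcal L_+^{-1}Q\rangle . \tag{14}
$$

The channel simulated in Ref. [5], with width and depth equal to $2$, has $\gamma^2\approx1.21$ and meets this condition. The inequality $\Lambda>0$ means that the transfer destroys its own resonance: the propagation constant of the filling channel grows faster than that of the emptying one.

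Write $Q\sim c_Qe^{-\gamma|x|}$ at infinity, and put

$$
P_*=\int Q^2dx,\qquad K=-\langle\varphi_2,V_2Q_1\rangle=\frac{c_Q}{c_\varphi}\,\kappa\,[1+o(1)],\qquad b_*=\left(\frac{16K}{\Lambda}\right)^{1/3}.
$$

**Theorem 3.** *Fix $V$ with $\gamma^2>3/4$. Let $\ell\to\infty$, with $1\le T\le e^{\gamma\ell/6}$ and $\|\Psi(0)-Q_1\|\le Cb_*^2$. Then*

$$
\varepsilon\le\frac{1+o(1)}{P_*}\left(\frac{16K}{\Lambda}\right)^{2/3}. \tag{15}
$$

*More precisely, if $(P_*-P)b_*/(4MK)\to A_0\neq3$, then $\varepsilon P_*/b_*^2\to r_0^2$, where $r_0$ is the smallest positive root of $|A_0r-4r^3|=1$.*

The inputs $\sqrt{P/P_*}\,Q_1$ realize every real $A_0$. Since $r_0\to1$ as $A_0\uparrow3$, the coefficient in (15) is sharp. Since $r_0\to0$ as $|A_0|\to\infty$, the theorem describes the whole resonance peak. A two-mode model predicts a peak of height $1$ and width of order $\kappa$. In fact, both the height and the width are of order $\kappa^{2/3}$.

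## III. Analytical derivation

Constants in the estimates depend only on $V$, on the constant in the hypotheses and, where relevant, on $Q$. We put $\rho=\ell^2e^{-\gamma\ell}$.

### A. The linear modes and the sign of $\Gamma$

Let $y=-\varphi'/\varphi$. On $x>0$, the function $\varphi^2y'=\varphi'^2-(V+\gamma^2)\varphi^2$ has distributional derivative $-\varphi^2V'\le0$, and it vanishes outside the channel. Hence it is nonnegative, and positive near $x=0$. Thus $y$ rises monotonically from $0$ to $\gamma$, and $\varphi$ is strictly decreasing.

Define $J_m(x)=\int_0^x(\varphi^{m+1}-\alpha_m\varphi^2)$. Equation (4) gives $(\chi_m/\varphi)'=-J_m/\varphi^2$, and integration by parts yields

$$
G_{mn}=\int_{-\infty}^{\infty}J_mJ_n\varphi^{-2}dx .
$$

Both $J_5$ and $J_5/\alpha_5-J_3/\alpha_3$ vanish at $0$ and at $\infty$. Their derivatives, $\varphi^2(\varphi^4-\alpha_5)$ and $\varphi^4(\varphi^2/\alpha_5-1/\alpha_3)$, change sign once on $x>0$, from plus to minus. Both functions are therefore positive there. Integrating their product against $\varphi^{-2}$ gives $G_{55}/\alpha_5\ge G_{35}/\alpha_3$, or $p_*G_{55}\ge2G_{35}$. This proves $\Gamma\ge p_*^4G_{55}>0$.

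Next we recall the standard double-well estimates [16]. For large $\ell$, localization near each well shows that $H$ has one even and one odd eigenvalue near $-\gamma^2$, with the rest of its spectrum a fixed distance above. The trial functions $\varphi_1\pm\varphi_2$ have residuals $O(e^{-\gamma\ell})$. Their Rayleigh quotients thus give these eigenvalues up to $O(e^{-2\gamma\ell})$. The identity

$$
\int V\varphi e^{\gamma x}dx=\int(\varphi''-\gamma^2\varphi)e^{\gamma x}dx=-2\gamma c_\varphi
$$

then yields Eq. (3), and also the stated asymptotic form of $K$.

With $H'=H-\lambda$, the two-dimensional spectral subspace has a real orthonormal basis $\psi_1,\psi_2$ such that

$$
H'\psi_j=-\omega\psi_{3-j},\qquad \|\psi_j-\varphi_j\|+|\lambda+\gamma^2|=O(\rho).
$$

Let $\Pi$ project onto its orthogonal complement, on which $\langle w,H'w\rangle\ge c\|w\|^2$ with $c>0$.

Convolution with the Green's function $e^{-\gamma|x|}/(2\gamma)$ in Eq. (4) gives $|\chi_m|\le C(1+|x|)e^{-\gamma|x|}$. Consequently, in $L^2$,

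$$
H'\chi_{m,j}=\varphi_j^m-\alpha_m\varphi_j+O(\rho),\qquad \Pi\chi_{m,j}=\chi_{m,j}+O(\rho). \tag{16}
$$

### B. Reduction for narrow channels

Put $\eta=D^2$, $t=z/\eta$ and $\Psi=\sqrt p\,e^{-i\lambda t}u(t,x/D)$. Then $\langle u,u\rangle=1$, and

$$
iu_t=H'u+\eta f(u),\qquad f(u)=-2p|u|^2u+p^2|u|^4u .
$$

Conditions (6) give $\eta^2/C\le\omega\le C\eta$, so that $\ell=O(|\ln\eta|)$ and $\rho=O(\ell^2\omega)$. They also give $B=O(1)$ and $\omega A=O(\eta)$. The conserved energy is

$$
E=\langle u,H'u\rangle+\eta F(u),\qquad F(u)=\int\left(-p|u|^4+\tfrac13p^2|u|^6\right)dx .
$$

Write $u=a_1\psi_1+a_2\psi_2+w$, with $w=\Pi u$. The inequality $-s+s^2/3\ge-3/4$ gives $F\ge-3/4$, while (7) gives $E=O(\eta)$. Hence $\|w\|^2=O(\eta)$ for all $t$. In particular $u$ is uniformly bounded, so the Taylor expansions below are uniform. We measure errors by

$$
R=\rho+\eta^2+\|w\|^2 .
$$

Let $N_j=|a_j|^2$ and $s_{mj}=\langle\varphi_j^m,w\rangle$. Projection of the equation onto $\psi_j$ gives

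$$
i\dot a_j=-\omega a_{3-j}+\eta(-2p\alpha_3N_j+p^2\alpha_5N_j^2)a_j+\eta\,\mathcal T(a_j)[s_{3j},s_{5j}]+O(\eta R), \tag{17}
$$

where the real-linear map $\mathcal T$ comes from the linearization of $f$:

$$
\mathcal T(a)[s_3,s_5]=-2p\left(2|a|^2s_3+a^2\bar s_3\right)+p^2|a|^2\left(3|a|^2s_5+2a^2\bar s_5\right).
$$

We remove the $s_{mj}$ by a near-identity change of variables, in the spirit of the normal forms of Ref. [10]. Put $q_{mj}=\langle\chi_{m,j},w\rangle$. Testing $iw_t=H'w+\eta\Pi f(u)$ against $\chi_{m,j}$ and using (16), we obtain

$$
i\dot q_{mj}=s_{mj}+\eta(-2pG_{m3}N_j+p^2G_{m5}N_j^2)a_j+O(R). \tag{18}
$$

Define

$$
\tilde a_j=a_j+i\eta\,\mathcal T(a_j)[iq_{3j},iq_{5j}],\qquad b_j=\frac{\tilde a_j}{\sqrt{|\tilde a_1|^2+|\tilde a_2|^2}} .
$$

Since $\eta\|w\|\le R$ and $N_1+N_2=1+O(R)$, we have $b_j-a_j=O(R)$.

In the equation for $\tilde a_j$, the arguments of $\mathcal T$ in (17) become $s_{mj}-i\dot q_{mj}$, which are given by (18). Differentiating the coefficients of $\mathcal T$ costs only $O(\eta^2\|w\|)$, because $\dot a_j=O(\eta)$. The resulting main vector field is tangent to spheres and has Lipschitz constant $O(\eta)$, so the normalization also costs $O(\eta R)$. Therefore

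$$
i\dot b_j=-\omega b_{3-j}+e'(|b_j|^2)\,b_j+O(\eta R), \tag{19}
$$

with

$$
e(N)=\eta\left(-p\alpha_3N^2+\tfrac13p^2\alpha_5N^3\right)-\eta^2\left(4p^2G_{33}N^3-4p^3G_{35}N^4+p^4G_{55}N^5\right).
$$

Introduce

$$
W=2\bar b_1b_2,\qquad r=|W|,\qquad Z=|b_1|^2-|b_2|^2,\qquad \tau=2\omega t .
$$

Then $r^2+Z^2=1$, the device occupies $0\le\tau\le\pi T$, and $P_2/P=(1-Z)/2+o(1)$ uniformly. With $n=r^2/4$, the sums $|b_1|^{2k}+|b_2|^{2k}$ for $k=2,3,4,5$ equal

$$
1-2n,\qquad 1-3n,\qquad 1-4n+2n^2,\qquad 1-5n+5n^2 .
$$

The detuning energy is thus

$$
e(|b_1|^2)+e(|b_2|^2)-e(1)=\omega(Ar^2-Br^4),
$$

with $A$ and $B$ as in (5). Differentiating this identity gives $e'(|b_1|^2)-e'(|b_2|^2)=-4\omega Z(A-2Br^2)$. Equation (19) becomes

$$
\begin{aligned}
W_\tau&=iZ\left[1-2(A-2Br^2)W\right]+O(\eta R/\omega),\\
Z_\tau&=-\operatorname{Im}W+O(\eta R/\omega).
\end{aligned} \tag{20}
$$

Without the error terms, this system conserves

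$$
\mathcal H=Ar^2-Br^4-\operatorname{Re}W . \tag{21}
$$

Initially $r=O(\sqrt\omega)$, $Z\to1$ and $\mathcal H\to0$.

It remains to improve the bound on $w$. We expand

$$
F(u)=\sum_j\left[F(a_j\varphi_j)+2\operatorname{Re}\langle f(a_j\varphi_j),w\rangle\right]+O(R),
$$

and set

$$
w_*=\eta\,\Pi\sum_j\left(2pN_j\chi_{3,j}-p^2N_j^2\chi_{5,j}\right)a_j .
$$

By (16), $H'w_*=-\eta\Pi\sum_jf(a_j\varphi_j)+O(\eta\rho)$. Moreover, $-\langle w_*,H'w_*\rangle$ equals the $\eta^2$ part of $e(N_1)+e(N_2)$, up to $O(\eta^2\rho)$. Completing the square in $w$ gives

$$
E=e(1)+\omega\mathcal H+\langle w-w_*,H'(w-w_*)\rangle+O(\eta R). \tag{22}
$$

Here $\|w_*\|=O(\eta)=O(\sqrt\omega)$, and the third term is initially $O(\omega)$. Conservation of $E$, after absorbing the error $O(\eta\|w\|^2)$, yields for all $t$

$$
\|w\|^2\le C\omega(1+|A|r^2),\qquad \eta R/\omega\le C\eta(\ell^2+|A|r^2). \tag{23}
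$$

Combining (20), (21) and (23), we arrive at

$$
|\mathcal H_\tau|\le C\eta\,(1+|A|r)(\ell^2+|A|r^2). \tag{24}
$$

### C. Proof of Theorems 1 and 2

*Finite $A_0$.* The errors in (20) tend to zero uniformly. By Gronwall's inequality, on each fixed interval of $\tau$ the solution converges to that of the limiting system with $W(0)=0$ and $Z(0)=1$.

On this limiting orbit $\mathcal H=0$, so $\operatorname{Re}W=rg(r)$. Writing $Z=\cos\vartheta$ and $r=\sin\vartheta$, we find

$$
\vartheta_\tau=\sqrt{1-g^2(\sin\vartheta)}
$$

as long as $0<\vartheta<\pi$ and the radicand has not vanished. Thus $\vartheta$ reaches $\pi$ if $r_0>1$, and comes arbitrarily close to $\arcsin r_0$ if $r_0<1$. Since $T\to\infty$, this proves the lower bound in (8).

For the upper bound, (24) and $T\le\eta^{-1/3}$ show that $\mathcal H\to0$ uniformly over the device. On a circle $r=r_1$, however,

$$
|\mathcal H|\ge r_1\left(|g(r_1)|-1\right)-o(1).
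$$

Hence any $r_1<1$ with $|g(r_1)|>1$ is a *barrier*: $r$ stays below it, and $Z$ stays positive. If $r_0<1$ and $g'(r_0)\neq0$, there are barriers arbitrarily close to $r_0$. This proves (8).

*Infinite $A_0$.* Let $r_1=C_1(|A|^{-1}+\eta^{1/2})$, with $C_1$ large and fixed. Then $r(0)<r_1$ and $|\mathcal H(0)|\le|A|r_1^2/4$, whereas $|\mathcal H|\ge|A|r_1^2/2$ on the circle $r=r_1$. While $r\le r_1$, Eq. (24) and $|A|=O(1/\eta)$ give

$$
\frac{|\mathcal H(\tau)-\mathcal H(0)|}{|A|r_1^2}\le CT\left(\frac{\eta\ell^2}{r_1}+\eta|A|r_1\right)=O(T\eta^{1/2}\ell^2)\to0 .
$$

Therefore $r<r_1$ throughout the device, and $\varepsilon\to0$.

*Infinite length.* Under (9), the third term in (22) is initially $o(\omega)$, and it is always nonnegative. Hence $\mathcal H\le o(1)+C\eta|A|r^2$ for all $t$. This excludes every circle with $g(r_1)>1$. If $A_0=+\infty$, it excludes every fixed $r_1>0$. Theorem 1 is proved.

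*The window.* For $B_0\ge0$, the condition $|g|<1$ on $(0,1]$ is equivalent to

$$
\max_{0<r\le1}\left(B_0r^2-\frac1r\right)<A_0<\min_{0<r\le1}\left(B_0r^2+\frac1r\right),
$$

which is (12). For $B_0=4s^3\ge1/2$, the upper endpoint exceeds the lower one by $1+3s-4s^3=(1-s)(1+2s)^2$. The interval is therefore nonempty exactly when $B_0<4$.

For $B_0>0$, put $r_*=(4/B_0)^{1/3}$. Whatever the value of $A_0$,

$$
2g(r/2)-g(r)=3(r/r_*)^3 . \tag{25}
$$

Thus, for each $r>r_*$, we have $|g|>1$ at $r$ or at $r/2$. This bound is optimal. At $A_0=3/r_*$, the function $-g$ is the Chebyshev polynomial $4(r/r_*)^3-3r/r_*$. For slightly smaller $A_0$, the root $r_0$ is simple and arbitrarily close to $r_*$.

Now let $\kappa/\kappa_c\to\nu$. Any sequence of powers in $I$ has a subsequence along which $A$ and $B$ have limits. If $A_0$ is infinite, then $\varepsilon\to0$. Otherwise $p\to p_*$, so that $B_0=4/\nu$ and $r_*=\nu^{1/3}$. For $\nu<1$, the barriers supplied by (25) give the upper bound in (11), with no condition on $g'(r_0)$.

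Finally, $A$ tends to $+\infty$ and $-\infty$ at the two ends of $I$, so every finite $A_0$ can be realized. Choosing $A_0$ in (12) for $\nu>1$, or just below $3/r_*$ for $\nu<1$, gives the lower bound in (11). Theorem 2 is proved.

### D. Proof of the Lemma

From here on, $f$ and $F$ are taken with $p=1$.

*Existence.* Let $\gamma^2>3/4$, and consider $\langle u,(h+\gamma^2)u\rangle+F(u)$ on $H^1$. Its non-gradient density is at least $(\gamma^2-3/4)|u|^2$ outside the channel, and at least this quantity minus a constant inside. The functional is therefore coercive. It is weakly lower semicontinuous, by local uniform convergence and Fatou's lemma. It is negative on small multiples of $\varphi$, so it has a nonzero minimizer. Symmetric decreasing rearrangement does not increase the functional, and gives the required $Q$.

*Necessity, and positivity of $\mathcal L_+$.* Let $Q$ be any solution of the stated kind. Outside the channel,

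$$
Q'^2=Q^2\left(\gamma^2-Q^2+Q^4/3\right), \tag{26}
$$

which implies $Q\sim c_Qe^{-\gamma|x|}$. On $x\ge0$, put

$$
d=\left(\ln\frac Q\varphi\right)',\qquad \sigma=\frac{Q^2}{\sqrt3}.
$$

The Wronskian $\varphi Q'-Q\varphi'$ vanishes at $0$ and at $\infty$. Its derivative, $\varphi Q^3(Q^2-2)$, can change sign only from plus to minus. Hence $d\ge0$ and $d\not\equiv0$.

The equations for $Q$ and $\varphi$ give

$$
\sigma'=2\sigma(d-y),\qquad d'=3\sigma^2-2\sqrt3\,\sigma+2yd-d^2 . \tag{27}
$$

It follows that $\xi=\sigma-d$ obeys

$$
\xi'=(2y-d-3\sigma)\,\xi+2\sigma(\sqrt3-2y),\qquad \xi(0)>0 .
$$

With a positive integrating factor $\mu$, this reads $(\mu\xi)'=2\mu\sigma(\sqrt3-2y)$. For large $x$, Eq. (26) gives

$$
\xi=\sqrt{\gamma^2-\sqrt3\,\sigma+\sigma^2}-(\gamma-\sigma),
$$

which has the sign of $2\gamma-\sqrt3$.

If $\gamma^2\le3/4$, then $y\le\sqrt3/2$ everywhere, so $\mu\xi$ is nondecreasing and positive. This contradicts its sign at large $x$, and proves necessity.

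If $\gamma^2>3/4$, the monotonicity of $y$ shows that $\mu\xi$ first rises and then falls. It is positive at $0$ and for all large $x$, hence everywhere. Thus $0\le d<\sigma$. Using (27), we compute

$$
\mathcal L_+\frac{Q^3}{\varphi^2}=6(\sigma^2-d^2)\,\frac{Q^3}{\varphi^2}>0 . \tag{28}
$$

The function $Q^3/\varphi^2$ belongs to $H^2$, and the essential spectrum of $\mathcal L_+$ starts at $\gamma^2$. If the bottom of the spectrum were nonpositive, it would be an eigenvalue with a positive eigenfunction. Pairing that eigenfunction with (28) gives a contradiction.

*The sign of $\Lambda$.* Equation (13) gives $\int(2Q^4-Q^6)=\langle Q,(h+\gamma^2)Q\rangle\ge0$. Therefore

$$
\langle Q,\mathcal L_+Q\rangle=4\int(Q^6-Q^4)\le4\int Q^4 .
$$

By the Cauchy–Schwarz inequality, $P_*^2\le M\langle Q,\mathcal L_+Q\rangle$. Hence

$$
\Lambda\ge2\int\left(\varphi^2-\frac{Q^2}{P_*}\right)\left(\varphi^2+\frac{Q^2}{P_*}\right)dx .
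$$

The first factor has zero integral. Since $d\ge0$ and $d\not\equiv0$, it changes sign once on $x>0$, from plus to minus. The second factor is strictly decreasing there. Subtracting from it its value at the sign change shows that the integral is positive. The Lemma is proved.

### E. Proof of Theorem 3

We use the modulation and energy method of Weinstein [17], keeping the amplitude in the empty channel as an extra variable. Put $\delta=e^{-\gamma\ell/3}$, so that $b_*\asymp\delta$ and $\rho=\ell^2\delta^3$. Let $\zeta=\mathcal L_+^{-1}Q$. As for $\chi_m$, we have $|\zeta|\le C(1+|x|)e^{-\gamma|x|}$. Write

$$
\Psi=e^{i\gamma^2z+i\theta}(Q_1+v),\qquad v=b\varphi_2+w,\qquad \operatorname{Im}\langle\zeta_1,v\rangle=0,\quad \langle\varphi_2,w\rangle=0 .
$$

The total phase is the argument of $\langle\zeta_1,\Psi\rangle$. It is well defined and continuously differentiable while $v$ is small, because $M>0$. Initially $\|v\|=O(\delta^2)$, and $P-P_*=O(\delta^2)$. Equation (1) becomes

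$$
iv_z=\theta_z(Q_1+v)+(H+\gamma^2)v+V_2Q_1+f(Q_1+v)-f(Q_1). \tag{29}
$$

We work on the largest initial part of the device on which $|b|\le2b_*$ and $\|w\|\le\delta$.

*The remainder.* The action $S(\Psi)=\langle\Psi,(H+\gamma^2)\Psi\rangle+F(\Psi)$ is conserved. Its expansion is

$$
S(\Psi)-S(Q_1)=2\operatorname{Re}\langle V_2Q_1,v\rangle+\mathcal B(v)+O\Big(\int(Q_1|v|^3+|v|^4)\,dx\Big).
$$

The quadratic form $\mathcal B$ acts on $\operatorname{Re}v$ through $\mathcal L_{+,1}+V_2$ and on $\operatorname{Im}v$ through $\mathcal L_{-,1}+V_2$, where $\mathcal L_-=h+\gamma^2-2Q^2+Q^4$. Both operators map $\varphi_2$ to $O(\delta^3)$ in $L^2$. The left side is $O(\delta^4)$ by the initial condition, so

$$
\mathcal B(w)=O(\delta^4+\|w\|^3).
$$

To bound $\mathcal B$ from below, use a quadratic partition of unity which separates the channels, varies only on $|x|<\ell/4$, and has derivatives $O(1/\ell)$. The localization error is $o(1)\|w\|^2$.

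Near the first channel, $\mathcal L_+$ is positive definite by the Lemma. The operator $\mathcal L_-$ has the positive ground state $Q$ with eigenvalue zero, so it is positive definite on $\zeta^\perp$, because $\langle\zeta,Q\rangle\neq0$. Near the second channel, both operators equal $h+\gamma^2+o(1)$, which is positive definite on $\varphi^\perp$. The localized pieces of $w$ satisfy these orthogonality conditions up to $o(1)\|w\|+O(\rho\delta)$. Thus $\mathcal B(w)\ge c\|w\|^2-C\rho^2\delta^2$, and

$$
\|w\|=O(\delta^2). \tag{30}
$$

*The phase.* Take the real part of the product of (29) with $\zeta_1$. The left side vanishes. We use $\mathcal L_+\zeta=Q$, together with the bounds $\langle V_2\zeta_1,v\rangle=O(\rho\delta)$ and $\int|\zeta_1||v|^2=O(\delta^4)$. The result is

$$
\left[M+O(\delta^2)\right]\theta_z=-\operatorname{Re}\langle Q_1,v\rangle+O(\ell^2\delta^4).
$$

Conservation of the power reads $P=P_*+2\operatorname{Re}\langle Q_1,v\rangle+|b|^2+O(\delta^4)$. Hence

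$$
\theta_z=\frac{P_*-P+|b|^2}{2M}+O(\ell^2\delta^4). \tag{31}
$$

*The transferred amplitude.* Pointwise, $Q_1\varphi_2=O(\delta^3)$ and

$$
|f(Q_1+v)-f(Q_1)-f(v)|\le C\left(Q_1^2|v|+Q_1|v|^2\right).
$$

By (30), the product of this difference with $\varphi_2$ is $O(\delta^5)$. Also $\langle\varphi_2,(H+\gamma^2)v\rangle=\langle V_1\varphi_2,v\rangle=O(\delta^5)$ and $\theta_z\langle\varphi_2,Q_1\rangle=O(\ell\delta^5)$. With $s=\langle\varphi_2^3,w\rangle$, projection of (29) onto $\varphi_2$ therefore gives

$$
ib_z=\theta_zb-K-2\alpha_3|b|^2b-4|b|^2s-2b^2\bar s+O(\ell^2\delta^5).
$$

In particular $b_z=O(\delta^3)$.

Let $q=\langle\chi_{3,2},w\rangle=O(\delta^2)$. Projection of (29) onto $\chi_{3,2}$, with Eq. (4), gives $iq_z=s+O(\delta^3)$. The substitution

$$
\tilde b=b+4|b|^2q-2b^2\bar q=b+O(\delta^4)
$$

thus removes $s$ at the cost of an error $O(\delta^5)$. Using (31), we obtain

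$$
i\tilde b_z=\left(\frac{P_*-P}{2M}-\Lambda|\tilde b|^2\right)\tilde b-K+O(\ell^2\delta^5).
$$

Now set $W=\tilde b/b_*$, $r=|W|$, $\tau=Kz/b_*$ and $A=(P_*-P)b_*/(4MK)=O(1)$. Then

$$
iW_\tau=(2A-16r^2)W-1+O(\ell^2\delta^2),\qquad W(0)=O(\delta). \tag{32}
$$

This is the amplitude equation of a driven Duffing oscillator. Its orbit starting from rest is known as a limiting phase trajectory [18].

Without the error term, Eq. (32) conserves the function (21) with $B=4$. The length of the device in $\tau$ is of order $T/\delta$, which tends to infinity and is $O(\delta^{-3/2})$. Hence $\mathcal H=O(\ell^2\delta^{1/2})\to0$.

Along any subsequence with $A\to A_0$, Eq. (25) with $r_*=1$ now gives $r\le1+o(1)$. Together with (30), this strictly improves the assumed bounds on $b$ and $w$, which therefore hold over the whole device. The $L^2$ norm of $Q_1$ on $x<0$ is $O(\delta^{3/2})$, so $P_2=b_*^2[r^2+o(1)]$. This proves (15).

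On the limiting orbit, $r_\tau=\sqrt{1-g^2(r)}$ for $0<r<r_0$, where $g=A_0r-4r^3$. The root $r_0$ is simple unless $A_0=3$. Convergence on fixed intervals and the barrier argument of Section III C then give $\sup r\to r_0$. Theorem 3 is proved.

## IV. Conclusion

We have derived the four transmission regimes of the two-channel CQ waveguide from the wave equation itself. The two regimes of complete transfer differ in an essential way. The low-power one survives as the coupling weakens. The high-power one requires $\kappa>\Gamma D^2/64$, because the deformation of the beam leaves a detuning which no choice of the input power cancels. Just above this threshold, the switching into the window has a much higher contrast than the two-mode model predicts. Below it, the transfer is partial and decreases as $\kappa^{2/3}$. The same law governs the resonance in channels of fixed size.

The results are asymptotic, and they concern inputs matched to the guided mode. They do not cover mismatched Gaussian inputs or the moderate separation simulated in Ref. [5], and so do not conflict with those simulations. Trapping has been proved for all distances on the self-focusing side, under condition (9). On the self-defocusing side it has been proved over a diverging number of coupling lengths, and the possibility of slow leakage over longer distances remains open.
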